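# THE DISTANCE SPECTRUM OF RANDOM REGULAR GRAPHS

Claude

*Autonomous unpublished manuscript*

We study the $n\times n$ matrix of shortest-path distances in a uniformly random $d$-regular graph, where $d\ge 3$ is fixed and $n$ tends to infinity.

We determine all limits of its spectral distribution on the scale $\sqrt n$. They solve an explicit self-consistent equation and depend periodically on $\log n$. This dependence is nontrivial, so the full sequence has no limit. Each limit is symmetric, has no atoms and has tails of order $x^{-3}$. In particular, asymptotically half of the distance eigenvalues are positive.

The result extends to entrywise functions of the distance, such as graph powers at the typical distance. The proof separates a part that is linear in the numbers of long paths from a remainder. The remainder has the moments of a Gaussian matrix whose entries are correlated along the graph.

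**1. Introduction.** The distance matrix $D$ of a connected graph has as its $(i,j)$ entry the length of a shortest path from $i$ to $j$. Its eigenvalues have been studied since Graham and Pollak [11] related their signs to an addressing problem and showed that a tree has exactly one positive distance eigenvalue. We refer to [3] for the large literature that followed. On the probabilistic side, Vershik [17] proposed the study of the spectra of random distance matrices. For samples from a fixed metric space, he later asked how close these spectra can come to the semicircle law [18]; see also [5].

For dense random graphs the question is simple. The diameter is two, $D$ is an affine function of the adjacency matrix off the diagonal, and Wigner's theorem applies. When the degrees are bounded, almost every entry of $D$ is decided by paths of logarithmic length. To our knowledge, the spectral distribution of $D$ has not been determined for any of the standard sparse random graph models. We determine it here for random regular graphs.

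The closest earlier result is due to Arizmendi and Gaxiola [4]. Extending McKay's theorem [14], they found the limiting spectrum of the matrix $(1_{D_{i,j}=k})$ for fixed $k$, which can be read off the infinite tree. Leading eigenvalues of powers of sparse random graphs are studied in [1], for exponents that are a small multiple of $\log n$. Both works concern distances attained by a vanishing proportion of the pairs of vertices. At the typical distance, the law of a single entry is well understood, including its oscillation in $\log n$; see [16] and [15]. That law does not determine the spectrum, because the entries are strongly dependent.

It is useful to compare with inner-product kernel matrices. For those, El Karoui [9] replaced the entries by a short expansion and controlled the error in Frobenius norm. Cheng and Singer [8] did so with an orthogonal expansion, whose nonlinear terms together contribute a semicircular component. We use the same kind of replacement, with the chaos expansion of a Poisson process of paths. Two features are different in our setting. The linear term behaves like a polynomial of growing degree in the adjacency matrix, and it produces heavy tails. The nonlinear terms remain correlated between nearby rows, so their contribution is not a free semicircular variable in the usual scalar sense.

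Section 2 states and proves the main theorem and derives its consequences. Section 3 discusses its scope. The path-counting estimates are proved in the Appendix.

**2. Spectrum of the distance matrix.** Throughout, $d\ge3$ is fixed and $q=d-1$. We let $n\to\infty$ along a sequence with $dn$ even, and we take integers $k=k_n$ such that
$$\lambda_n=dq^{k-1}/n\to\lambda\in(0,\infty).$$
Every sequence of sizes has a subsequence of this kind, and every $\lambda>0$ occurs.

2.1. *Some results on regular trees and Poisson processes.*

2.1.1. *The regular tree.* Let $\mathbb T$ be the $d$-regular tree, with root $o$. The following facts are standard; see [10]. We parametrize the spectrum of its adjacency operator by $2\sqrt q\cos\theta$, $0\le\theta\le\pi$. With $h(\theta)=e^{i\theta}-e^{-i\theta}/q$, the spectral measure at $o$ is
$$d\nu(\theta)=\frac{2d\sin^2\theta}{\pi q|h(\theta)|^2}\,d\theta .$$
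The operator with kernel $1_{\operatorname{dist}(x,y)=j}$ corresponds to the function $S_j$, where $S_0=1$ and
$$S_j(\theta)=q^{j/2}\,\frac{\operatorname{Im}[e^{ij\theta}h(\theta)]}{\sin\theta},\qquad j\ge1.$$
Note that $|S_j|\le2(j+1)q^{j/2}$. The number of sequences $o=x_0,x_1,\dots,x_m=o$ with successive distances $j_1,\dots,j_m$ is
$$\int S_{j_1}\cdots S_{j_m}\,d\nu. \tag{1}$$

Let $\omega_x$ be the law of the end of a uniform nonbacktracking ray from $x$. For an end $\xi$, put $\beta_\xi(x)=\operatorname{dist}(o,x)-2J$, where $J$ is the number of edges shared by the geodesics from $o$ to $x$ and from $o$ to $\xi$. Then $d\omega_x/d\omega_o=q^{-\beta_\xi(x)}$. If $\operatorname{dist}(o,x)=u$ and $\xi\sim\omega_o$, then $J$ is distributed as the variable $J_u\in\{0,\dots,u\}$ with
$$P(J_u\ge j)=1/(dq^{j-1}),\qquad 1\le j\le u.$$

2.1.2. *A Poisson model for long paths.* Let $\Pi$ be the Poisson process of triples $(\xi,\zeta,s)$, where $\xi,\zeta$ are ends and $s\in\mathbb Z$, with intensity $\lambda q^s\,d\omega_o(\xi)\,d\omega_o(\zeta)$. A triple stands for a path of length $k+s$ that leaves its two endpoints in the directions $\xi$ and $\zeta$. We call $s$ its label.

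The process *seen from* $(x,y)\in\mathbb T^2$ is obtained by replacing each label by $s+\beta_\xi(x)+\beta_\zeta(y)$. It has the same description as $\Pi$, with $x$ and $y$ as roots. The smallest label $\tau$ of $\Pi$ satisfies
$$P(\tau>t)=e^{-\mu_t},\qquad \mu_t=\lambda q^{t+1}/(q-1).$$

We write $I_r$ for the multiple Wiener–Itô integral of order $r$ with respect to $\Pi$. We need two facts from Chapters 12 and 18 of [12]. First, if $B$ has intensity $\mu<\infty$, then
$$1_{\Pi(B)=0}=e^{-\mu}\sum_{r\ge0}\frac{(-1)^r}{r!}I_r(1_B^{\otimes r}). \tag{2}$$
The second is the *diagram formula*, which we use for bounded kernels supported on sets of finite intensity. The expectation of a product of multiple integrals is a sum over partitions of all their variables. Each block has at least two variables, and at most one from each integral. A partition contributes the integral of the product of the kernels, with the variables in each block identified.

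2.1.3. *Notation.* We denote by $F_X$ the spectral distribution of a symmetric matrix $X$, by $\mathrm{St}_F(z)=\int(x-z)^{-1}dF(x)$ the Stieltjes transform, and by $11'$ the all-ones matrix. With $\mathcal W_2$ the quadratic Wasserstein distance, the Hoffman–Wielandt inequality reads
$$\mathcal W_2(F_X,F_Y)^2\le\|X-Y\|_F^2/n.$$
The letters $c,C$ denote positive constants independent of $n$.

Let $f:\mathbb Z\to\mathbb R$ have at most polynomial growth. Set
$$w_t=(f(t+1)-f(t))e^{-\mu_t},\qquad c_s=\sum_{t\ge s}w_t,\qquad Z(\theta)=\sum_{s\in\mathbb Z}c_sq^{s/2}e^{is\theta},$$
$$A(\theta)=\sqrt{\lambda q/d}\;\frac{|Z(\theta)h(\theta)|}{\sin\theta}.$$
For $u,v\ge0$, take $J_u$ and $J_v'$ independent and distributed as above, and set
$$\rho_{t,t'}(u,v)=\mathbf E\,\mu_{\min(t,\;t'-u-v+2J_u+2J_v')},$$
$$K(u,v)=\sum_{t,t'}w_tw_{t'}\bigl(e^{\rho_{t,t'}(u,v)}-1-\rho_{t,t'}(u,v)\bigr),$$
$$\sigma(\theta,\theta')=\sum_{u,v\ge0}K(u,v)S_u(\theta)S_v(\theta').$$
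We will see that the last series converges uniformly and that $\sigma\ge0$.

2.2. *Matrices of the type $f(D_{i,j}-k)$.*

THEOREM 2.1 (Spectrum of distance kernel matrices). *Let $D$ be the distance matrix of a uniformly random simple $d$-regular graph on $n$ vertices. Assume that:*

(a) *$d\ge3$ is fixed and $dq^{k-1}/n\to\lambda\in(0,\infty)$.*

(b) *$f:\mathbb Z\to\mathbb R$ has at most polynomial growth.*

*Let $M_{i,j}=f(D_{i,j}-k)$, with $M=0$ if the graph is disconnected. Then $F_{M/\sqrt n}$ converges weakly, in probability, to a nonrandom law $F$. We have $\mathrm{St}_F(z)=\int g(\theta,z)\,d\nu(\theta)$, where*
$$g(\theta,z)=\frac1\pi\int_0^\pi\frac{d\phi}{A(\theta)\cos\phi-z-\int\sigma(\theta,\theta')g(\theta',z)\,d\nu(\theta')}. \tag{3}$$
*This equation has exactly one solution that is measurable in $\theta$, analytic in $z\in\mathbb C^+$, and satisfies $\operatorname{Im}g\ge0$ and $|g|\le1/\operatorname{Im}z$.*

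*Moreover, the spectral distribution of $(M-\mathbf Ef(\tau)11')/\sqrt n$ converges to $F$ in $\mathcal W_2$, in probability, and $\int x^2dF=\operatorname{var}f(\tau)$.*

Three choices of $f$ are of particular interest:

- $f(t)=t$ gives $D$, up to a matrix of rank one.
- $f(t)=1_{t\le0}$ gives the adjacency matrix of the $k$th power of the graph, plus the identity.
- $f(t)=1_{t=0}$ gives the matrix studied in [4], now with $k$ at the typical distance.

Equation (3) is a quadratic vector equation in the sense of [2], with an unbounded potential. The limit can have an infinite fourth moment, so we do not apply the method of moments to $M$ itself. We truncate the chaos expansion of $f(\tau)$ in a way that makes its linear part bounded, and we build the corresponding matrix from paths in the graph. We show that it is close to $M$ in Frobenius norm, and then compute its moments.

PROOF OF THEOREM 2.1.

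(A) *Study of the Poisson model.*

• *Expansion and truncation.* We have
$$f(\tau)-\mathbf Ef(\tau)=\sum_t(f(t+1)-f(t))(1_{\tau>t}-e^{-\mu_t})$$
in $L^2$. By (2), this equals $\sum_{r\ge1}(-1)^rI_r(c_{\max(s_1,\dots,s_r)})/r!$.

Fix an integer $T\ge1$. For $\mathbf s=(s_1,\dots,s_r)$, consider the set of $r$-tuples of triples with labels $\mathbf s$ such that the rays $\xi_1,\dots,\xi_r$ have pairwise distinct initial segments of length $T$, and so do $\zeta_1,\dots,\zeta_r$. Let $I_{\mathbf s}$ be the multiple integral of the indicator of this set.

For $|s|\le T$, define $\tilde c_s$ by subtracting from $c_sq^{s/2}$ the average of $c_tq^{t/2}$ over those $|t|\le T$ that have the parity of $s$, and calling the result $\tilde c_sq^{s/2}$. The function
$$Z_T(\theta)=\sum_{|s|\le T}\tilde c_sq^{s/2}e^{is\theta}$$
vanishes at $0$ and $\pi$. Since $\sum|c_s|q^{s/2}<\infty$, the correction has $\ell^2$ norm $O(T^{-1/2})$, and $Z_T\to Z$ in $L^2(d\theta)$. Define $A_T$ like $A$, with $Z_T$ in place of $Z$. Then $A_T$ is bounded, and $A_T\to A$ in $L^2(\nu)$. Finally, let
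$$Y_T=\sum_{r=2}^T\frac{(-1)^r}{r!}\sum_{\mathbf s\in[-T,T]^r}c_{\max\mathbf s}\,I_{\mathbf s}.$$
By the Itô isometry and dominated convergence,
$$\mathbf Ef(\tau)-\sum_{|s|\le T}\tilde c_sI_{(s)}+Y_T\to f(\tau)\quad\text{in }L^2. \tag{4}$$

• *Covariance of the nonlinear part.* Let $x,y$ be at distances $u,v$ from $o$. Let $K_T(u,v)$ be the covariance of $Y_T$ with the same functional of the process seen from $(x,y)$. The triples with label at most $t$ whose label seen from $(x,y)$ is at most $t'$ have intensity $\rho=\rho_{t,t'}(u,v)$. The isometry therefore gives $K_T(u,v)\to K(u,v)$ and
$$|K_T(u,v)|\le\sum_{t,t'}|w_tw_{t'}|(e^\rho-1-\rho).$$
We have $\rho\le\min(\mu_t,\mu_{t'})$. Since $\mathbf Eq^{J_u}\le1+u$, we also have
$$\rho\le\sqrt{\mu_t\mu_{t'}}\,(1+u)(1+v)q^{-(u+v)/2}.$$
Now $e^\rho-1-\rho\le\rho^2e^{(\mu_t+\mu_{t'})/2}$, and $\sum_t|w_t|\mu_te^{\mu_t/2}<\infty$. Hence
$$|K_T(u,v)|\le C(1+u)^2(1+v)^2q^{-u-v}, \tag{5}$$
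uniformly in $T$ and locally uniformly in $\lambda$. Thus $\sigma_T=\sum K_T(u,v)S_u\otimes S_v$ is continuous and tends uniformly to $\sigma$. As a covariance, $K_T$ defines a positive semidefinite operator on $\ell^2(\mathbb T^2)$. This operator is the function $\sigma_T$ of the two adjacency operators, so $\sigma_T\ge0$ and $\sigma\ge0$.

(B) *Approximation of the matrix.* We use the configuration model [6]. Each vertex has $d$ half-edges, and the half-edges are matched uniformly at random. The resulting graph is simple with probability bounded away from zero, and is uniform conditionally on being simple. Let $\mathcal E$ be the event that it is simple and has diameter at most $k+\sqrt k$. The diameter of a random regular graph is $\log_qn+O(\log\log n)$ with high probability [7], so $P(\mathcal E\mid\text{simple})\to1$.

For a pair $e$ of half-edges, let $\chi_e$ be the indicator that they are matched, and let $p=1/(dn)$. A *path* of length $m$ is a sequence of $m$ such pairs, with all $2m$ half-edges distinct, that joins $m+1$ distinct vertices consecutively. It need not be present in the matching.

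A *bundle of type* $\mathbf s$ from $i$ to $j$ is an $r$-tuple of paths from $i$ to $j$, of lengths $k+s_1,\dots,k+s_r$. Any two of them must intersect exactly in an initial segment and a final segment, each with fewer than $T$ edges. For $i\ne j$, put
$$N_s(i,j)=\sum_{P}\prod_{e\in P}\chi_e,\qquad H_{\mathbf s}(i,j)=\sum_{\Theta}\prod_{P\in\Theta}\prod_{e\in P}(\chi_e-p).$$
The first sum is over paths of length $k+s$ from $i$ to $j$, and the second is over bundles of type $\mathbf s$. Diagonal entries are zero. Define the symmetric matrices
$$L=-\sum_{|s|\le T}\tilde c_sH_{(s)},\qquad R=\sum_{r=2}^T\frac{(-1)^r}{r!}\sum_{\mathbf s\in[-T,T]^r}c_{\max\mathbf s}\,H_{\mathbf s}.$$
We claim that
$$\lim_{T\to\infty}\limsup_{n\to\infty}\,n^{-2}\,\mathbf E\bigl(\|M-\mathbf Ef(\tau)11'-L-R\|_F^2\,1_{\mathcal E}\bigr)=0. \tag{6}$$
The diagonal contributes $o(1)$, so by symmetry it suffices to consider the entry $(1,2)$.

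A first moment bound gives $P(D_{1,2}\le k-t)\le Cq^{-t}$ for $t\ge0$. Lemma A.3 and Chebyshev's inequality give
$$P(D_{1,2}>k+t)\le P(N_t(1,2)=0)\le Cq^{-t}+Cn^{-c},\qquad 0\le t\le\sqrt k.$$
Let $\tau_T$ be the least $s\in[-T,T]$ with $N_s(1,2)>0$, or $T$ if there is none. The two tail bounds imply that
$$\lim_T\limsup_n\mathbf E\bigl((M_{1,2}-f(\tau_T))^21_{\mathcal E}\bigr)=0.$$

For fixed $T$, the variable $f(\tau_T)$ is a bounded function of the counts $N_s(1,2)$, $|s|\le T$. By Lemma A.3, these counts converge with all moments to independent Poisson variables. Polynomials are dense in $L^2$ of their limit law. We can therefore replace $f(\tau_T)$ by a polynomial in the counts, at an arbitrarily small asymptotic cost in $L^2$. The squared $L^2$ distance from that polynomial to $\mathbf Ef(\tau)+L_{1,2}+R_{1,2}$ is a finite combination of joint moments. By Lemma A.3 again, it converges to its value in the Poisson model. Now (4) gives (6).

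(C) *Moments of the approximating matrix.* We apply Lemma A.4 to each word in the expansion of $(L+R)^\ell$. The function attached there to $L$ is
$$\Lambda_n(\theta)=-n^{-1/2}\sum_s\tilde c_sS_{k+s}(\theta)=-\sqrt{\lambda_nq/d}\;\operatorname{Im}\Bigl[e^{ik\theta}\,\frac{Z_T(\theta)h(\theta)}{\sin\theta}\Bigr]. \tag{7}$$
It is bounded uniformly in $n$. Expand its powers in powers of $e^{ik\theta}$. By the Riemann–Lebesgue lemma, $\Lambda_n(\theta)$ can be replaced in the limit by $A_T(\theta)\cos\phi$, with one independent uniform angle $\phi\in[0,\pi]$ for each face in Lemma A.4.

Write a bar for the average over $\phi$. The first letter of a word is either an $L$, or an $R$ paired with a later letter. Hence the $\ell$th moment of $F_{(L+R)/\sqrt n}$ converges in probability to $\int\bar Q_\ell\,d\nu$, where $Q_0=1$ and
$$Q_\ell(\theta,\phi)=A_T(\theta)\cos\phi\;Q_{\ell-1}(\theta,\phi)+\sum_{j=0}^{\ell-2}Q_{\ell-2-j}(\theta,\phi)\int\sigma_T(\theta,\theta')\bar Q_j(\theta')\,d\nu(\theta').$$
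These moments grow at most exponentially. So $F_{(L+R)/\sqrt n}$ converges in $\mathcal W_2$, in probability, to a compactly supported law $F_T$. The recursion shows that $g_T=-\sum_\ell\bar Q_\ell z^{-\ell-1}$ solves (3), with $(A_T,\sigma_T)$ in place of $(A,\sigma)$, when $\operatorname{Im}z$ is large. In that region $\operatorname{Im}g_T\ge0$.

(D) *Removal of the truncation.* Since $\sigma\ge0$, the right-hand side of (3) preserves the class of functions described in the theorem. When $(\operatorname{Im}z)^2>\|\sigma\|_\infty$, it is a contraction, both in the supremum norm and in $L^1(\nu)$. By Vitali's theorem, its iterates converge on all of $\mathbb C^+$. This proves existence and uniqueness, and the same argument extends $g_T$ to $\mathbb C^+$. In the region of contraction,
$$\|g_T-g\|_{L^1(\nu)}\le\frac{\|A_T-A\|_{L^1(\nu)}+\|\sigma_T-\sigma\|_\infty/\operatorname{Im}z}{(\operatorname{Im}z)^2-\|\sigma\|_\infty}\to0 .$$

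By (6) and the Hoffman–Wielandt inequality, the laws $F_T$ are Cauchy in $\mathcal W_2$. Their limit $F$ is also the limit of the spectral distribution of $(M-\mathbf Ef(\tau)11')/\sqrt n$, conditionally on simplicity. The last display identifies $\mathrm{St}_F$. The second moment of $F_T$ is $\lambda\sum\tilde c_s^2q^s+K_T(0,0)$, which tends to $\operatorname{var}f(\tau)$ by (4). Adding a matrix of rank one does not change a weak limit, and the theorem follows. $\square$

2.3. *Some consequences of the theorem.* We now take $f(t)=t$ and write $F^\lambda$ for the limit. Replacing $k$ by $k+1$ shows that $F^{q\lambda}=F^\lambda$.

COROLLARY 2.1 (The distance matrix). *For every $d\ge3$, the following hold.*

1. *$F^\lambda$ is symmetric and has no atoms. Hence, along the full sequence of sizes, the proportions of positive and of negative eigenvalues of $D$ both tend to $1/2$ in probability.*
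2. *There is $c(d,\lambda)>0$ such that $F^\lambda((x,\infty))\sim c(d,\lambda)x^{-3}$ as $x\to\infty$.*
3. *The map $\lambda\mapsto F^\lambda$ is not constant. Hence $F_{D/\sqrt n}$ has no limit along the full sequence of sizes.*

PROOF. *Proof of statement 1.* A word of odd length with a nonzero contribution has a face with an odd number of letters $L$. The average over $\phi$ on that face vanishes. So each $F_T$ is symmetric, and so is $F^\lambda$.

In (3), $g(\theta,x+i\eta)$ is the Stieltjes transform of the law of $A(\theta)\cos\phi$, evaluated at a point with imaginary part at least $\eta$. For this arcsine law we get $\eta\operatorname{Im}g\le\min(1,C\sqrt{\eta/A(\theta)})$. The function $Z$ is analytic, and $Z(0)>0$ because every $c_s$ is positive. Thus $A>0$ almost everywhere, and
$$F^\lambda(\{x\})\le\eta\operatorname{Im}\mathrm{St}_{F^\lambda}(x+i\eta)\to0\qquad\text{as }\eta\to0.$$
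The assertion on signs follows by passing to subsequences.

*Proof of statement 2.* By Lemma A.4, $F_{L/\sqrt n}$ tends to the law of $A_T(\theta)\cos\phi$, with $\theta\sim\nu$. The same lemma bounds the limiting $2j$th moment of $F_{R/\sqrt n}$ by $(4\|\sigma_T\|_\infty)^j$. So all but $o(n)$ eigenvalues of $R/\sqrt n$ lie in an interval that does not depend on $T$. We apply Weyl's inequalities and let $T\to\infty$. For some constant $B$, this gives
$$P(A(\theta)\cos\phi>x+B)\le F^\lambda((x,\infty))\le P(A(\theta)\cos\phi>x-B).$$
As $\theta\to0$, $\theta A(\theta)$ has a positive limit, and the density of $\nu$ is asymptotic to a multiple of $\theta^2$. The same holds at $\pi$, except that the limit may be zero. Elsewhere $A$ is bounded. Integration gives the claim.

*Proof of statement 3.* It suffices to show that $V(\mu)=\operatorname{var}\tau$ is not constant as a function of $\mu=\mu_0$. Summing tail probabilities gives $V=G_2+E_2-(G_1-E_1)^2$, where
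$$G_1=\sum_{t\ge0}e^{-\mu q^t},\qquad G_2=\sum_{t\ge0}(2t+1)e^{-\mu q^t},$$
$$E_1=\sum_{t<0}(1-e^{-\mu q^t}),\qquad E_2=\sum_{t<0}(2|t|-1)(1-e^{-\mu q^t}).$$
The functions $E_1,E_2$ are entire. The functions $G_1,G_2$ are analytic for $\operatorname{Re}\mu>0$ and have period $2\pi i$. As $\varepsilon\downarrow0$,
$$V(\varepsilon+2\pi i)-V(\varepsilon)=2G_1(\varepsilon)\bigl(E_1(2\pi i)+o(1)\bigr)+O(1).$$
Here $G_1(\varepsilon)\to\infty$, and $\operatorname{Re}E_1(2\pi i)=\sum_{t<0}(1-\cos(2\pi q^t))>0$. So $V$ is not constant on the half-plane. By analyticity, it is not constant on $(0,\infty)$. $\square$

**3. Conclusions.** Theorem 2.1 identifies every subsequential limit of the distance spectrum of a random regular graph of fixed degree. The eigenvalues live on the same scale as those of a Wigner matrix, but none of the limits is semicircular. The heavy tails come from the linear term and are generated at the edges of the spectrum of the tree. The oscillation of typical distances in $\log n$ survives in the spectrum.

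Our results concern the bulk only, and they do not locate the extreme eigenvalues. They also use regularity, through the functions $S_j$. For sparse Erdős–Rényi graphs the local tree is random, and a different description of the limit would be needed.

## APPENDIX

We collect here the estimates on paths. All systems of paths below have a bounded number of paths, each of length $k+O(\sqrt k)$. Constants may depend on that number and on $T$.

**(A) Counting systems of paths.** Each path is either *centered*, with weight $\prod(\chi_e-p)$, or *uncentered*, with weight $\prod\chi_e$. The weight of a system is the product of the weights of its paths. Its union is a multigraph $\Gamma=(V,E)$ whose edges are pairs of half-edges.

An edge is *single* if it lies on exactly one path and that path is centered. It *clashes* if it shares a half-edge with another edge. The first lemma is a variant of an estimate of Bordenave [13], who also works with centered paths. We include a short proof.

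LEMMA A.1. *Suppose that a system has $m_1+m_2$ single edges, of which a given $m_1$ do not clash. Then its expected weight is at most $C2^{m_2}p^{|E|}(Ck/\sqrt n)^{m_1}$ in absolute value. If there is no single edge, the expected weight is $p^{|E|}(1_{\text{no clash}}+O(n^{-1/2}))$.*

PROOF. Let $Y$ be the reciprocal of a chi-square variable with $dn+1$ degrees of freedom. Any $j$ disjoint pairs are all matched with probability
$$\frac1{(dn-1)(dn-3)\cdots(dn-2j+1)}=\mathbf EY^j .$$
For $j=O(k)$, this is $p^j(1+O(k^2/n))$.

Each edge contributes a factor $\alpha\chi_e+\alpha'$ to the weight. For a single edge, $(\alpha,\alpha')=(1,-p)$. For any other edge, $\alpha=1+O(p)$ and $|\alpha'|\le p^2$. Expand all factors except the given $m_1$. A monomial of degree $j$, multiplied by those $m_1$ factors, has expectation $0$ or $\mathbf E[Y^j(Y-p)^{m_1}]$. Chi-square moment bounds give
$$\|Y/p-1\|_{2m_1}\le\|Y\|_{4m_1}\|dn-1/Y\|_{4m_1}\le Ck/\sqrt n.$$
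The first claim follows from Cauchy–Schwarz. Without single edges, all monomials except the top one contribute $O(kp\cdot p^{|E|})$ in total, which gives the second claim. $\square$

The *shape* of a system is $\Gamma$ with its directed paths recorded, up to isomorphism, forgetting the labels of vertices and half-edges. The *contribution* of a shape is the sum of the expected weights of all systems of that shape. A vertex is *special* if it is an endpoint of a path or has degree different from $2$. From now on, $m_1$ is the number of single edges with no special endpoint. We write $\kappa$ for the cycle rank of $\Gamma$, and set
$$\psi(\Gamma)=|E|-k(|E|-|V|).$$

LEMMA A.2. (a) *For a sufficiently large constant $\kappa_0$, the shapes with $\kappa>\kappa_0$ contribute $O(1/n)$ in total. There are $k^{O(1)}$ other shapes, and each contributes at most $Cq^{\psi}(Ck/\sqrt n)^{m_1}$ in absolute value.*

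(b) *Suppose that a shape has no single edge, and that deleting $j=O(1)$ marked edges leaves a forest with $b$ components. Root each component, and attach to it a pendant edge for each end of a marked edge that it contains. Let $\mathcal N$ be the number of ways to embed these $b$ trees, each in its own copy of $\mathbb T$, with the root sent to $o$. Then the contribution is*
$$n^b(dn)^{-j}\mathcal N+O(q^\psi n^{-1/2}).$$

PROOF. Every vertex of degree one is an endpoint of a path. So the degrees of the special vertices sum to $O(\kappa+1)$, and $\Gamma$ consists of $O(\kappa+1)$ segments between them. A path is determined by its starting point and its set of segments. There are therefore at most $(Ck)^{C(\kappa+1)}$ shapes of cycle rank $\kappa$.

At a vertex that is not special, there are $dq$ choices of half-edges and no clash. So a shape has at most $C^{\kappa+1}n^{|V|}(dq)^{|E|}$ systems. Since $n\asymp q^k$, Lemma A.1 bounds its contribution by $C^{\kappa+1}q^\psi(Ck/\sqrt n)^{m_1}$. As $\psi\le Ck-k\kappa$, part (a) follows.

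In (b), the number of systems without a clash is
$$(1+O(k^2/n))\,n^{|V|}\prod_{x\in V}d(d-1)\cdots(d-\deg x+1).$$
The product equals $d^{|V|-b}\mathcal N$, and $|E|=|V|-b+j$. Lemma A.1 completes the proof. $\square$

We estimate $\psi$ by adding paths one at a time. A new isolated vertex adds $k$. Suppose that a path $P$ is traversed from an endpoint lying in a graph $O$. A *return* is an edge of $P$ that is not in $O$ but ends at a vertex of $O$. With $|\cdot|$ counting edges,
$$\psi(O\cup P)-\psi(O)=|P\setminus O|-k\cdot\#\{\text{returns}\}. \tag{8}$$
If there is no return, then $P\cap O$ is an initial segment of $P$. If $O$ contains both endpoints, then either $P\subset O$ or there is a return. In the second case,
$$\psi(O\cup P)-\psi(O)\le o(k)-|P\cap O|. \tag{9}$$

The *middle edge* of a path is its $k_0$th edge, where $k_0=\lfloor k/2\rfloor$. Suppose that a path of length $k+s$ is cut at this edge as in Lemma A.2(b), and that its endpoints are placed at $x$ and $y$. Embedding its two halves amounts to choosing two vertices, at distances $k_0$ from $x$ and $k+s-k_0+1$ from $y$. We call them its *tips*. With the factor $(dn)^{-1}$, these choices have total mass
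$$dq^{k_0-1}\cdot dq^{k+s-k_0}/(dn)=\lambda_nq^s, \tag{10}$$
and the two directions are independent and uniform. This matches the intensity of $\Pi$.

**(B) Moments of one entry.**

LEMMA A.3. *Consider a product of a bounded number of variables $N_s(1,2)$ and $H_{\mathbf s}(1,2)$, with all labels at most $\sqrt k$ in absolute value. Replace $N_s$ by the number of points of $\Pi$ with label $s$, and $H_{\mathbf s}$ by $I_{\mathbf s}$, using the parameter $\lambda_n$. This changes the expectation by $O(n^{-c})$.*

PROOF. We sum over the two endpoints $i\ne j$ and divide by $n(n-1)$. Start from these two vertices and add the paths. By (9), $\psi\le2k+o(k)$. Fix a small $\varepsilon>0$. By Lemma A.2(a), shapes with $m_1\ge1$ or $\psi<(2-\varepsilon)k$ contribute $O(n^{-c})$ after normalization.

In any other shape, each path is either contained in the preceding ones, or has exactly one return and at most $2\varepsilon k$ old edges. By induction, $\Gamma$ consists of two trees, rooted at $i$ and $j$, joined by the middle edges of the paths of the second kind. These trees branch only within distance $2\varepsilon k$ of their roots. A path using three middle edges would be too long. So a path of the first kind uses exactly one, and it equals an earlier path.

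Equality of paths thus defines a partition. No block contains two paths of one bundle. No block consists of one centered path, because $m_1=0$. In particular, there is no single edge.

Conversely, take such a partition and choose tips for each block. Outside a proportion $O(kq^{-k/3})$ of the choices, no tip lies on a half of a path of another block. Joining the corresponding pendant edges then gives a shape without single edges, together with an embedding. The bundle conditions are the conditions on the directions that define $I_{\mathbf s}$. By Lemma A.2(b) and (10), the total is the diagram formula, up to $O(n^{-c})$. Singleton blocks are allowed for uncentered paths, in agreement with the fact that the number of points with label $s$ is $I_{(s)}+\lambda_nq^s$. $\square$

**(C) Moments of the spectrum.** Let $X_1,\dots,X_\ell$ be letters from $\{L,R\}$, placed around a circle. A noncrossing pairing $\pi$ of the letters $R$ by chords cuts the disc into $|\pi|+1$ *faces*. Each letter $X_a=L$ borders one face $\mathsf f(a)$, and each chord separates two faces $\mathsf f,\mathsf f'$.

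LEMMA A.4. *For fixed $T$ and $\ell$, with $\Lambda_n$ as in* (7),
$$\frac{\operatorname{trace}(X_1\cdots X_\ell)}{n^{1+\ell/2}}-\sum_\pi\int\prod_{a:X_a=L}\Lambda_n(\theta_{\mathsf f(a)})\prod_{\text{chords}}\sigma_T(\theta_{\mathsf f},\theta_{\mathsf f'})\prod_{\mathsf f}d\nu(\theta_{\mathsf f})\to0\quad\text{in }L^2 .$$

PROOF. For $\ell=1$ both terms vanish, so let $\ell\ge2$. The trace is a sum over closed *chains* of bundles $\Theta_1,\dots,\Theta_\ell$, where $\Theta_a$ runs from $i_a$ to $i_{a+1}$ and indices are cyclic. Let $r_a$ be the number of paths in $\Theta_a$. We call $\Theta_a$ *nonlinear* if $r_a\ge2$. To treat the mean and the second moment together, we consider systems of $w\in\{1,2\}$ chains. Let $\eta=\varepsilon k$, where $\varepsilon>0$ is small in terms of $\ell$ and $T$.

• *Reduction to nearly extremal shapes.* Cut each chain at any one of its vertices $i_a$, and list the bundles in order, one chain after the other. For a bundle $\Theta$, let $O$ be the union of the earlier bundles and $O'$ the union of the later ones. Include in both the vertex where its own chain was cut. Put
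$$\Delta=\psi(O\cup\Theta)-\psi(O),\qquad\Delta'=\psi(O'\cup\Theta)-\psi(O').$$
Building $\Gamma$ forward and backward gives
$$2\psi(\Gamma)\le2wk+\sum(\Delta+\Delta').$$
The right-hand side can be lowered by $k$ if the second chain starts on the first.

Take any path $P$ of $\Theta$. Add it first, traversing it backward in the case of $O'$, and apply (9) to the other paths. An edge of $P$ outside $O\cup O'$ is single, or is one of the $O(1)$ edges shared within $\Theta$. For $\kappa\le\kappa_0$ there are $m_1+O(1)$ single edges. Hence (8) gives
$$\Delta+\Delta'\le k+m_1+o(k)-k\cdot\#\{\text{returns of }P\text{ to }O\text{ or to }O'\}. \tag{11}$$
So $\psi\le wk+w\ell(k+m_1)/2+o(k)$. After division by $n^{w(1+\ell/2)}$, Lemma A.2(a) lets us discard, with error $O(n^{-c})$, any shapes other than those with
$$m_1=0,\qquad\psi\ge wk(1+\ell/2)-\eta .$$
Call these shapes *heavy*. In a heavy shape, for every choice of cuts and every bundle,
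$$\Delta+\Delta'\ge k-3\eta,\quad\text{and no path has a return to }O\text{ or to }O'. \tag{12}$$

If $w=2$, the second chain of a heavy shape starts off the first. Having no returns, it stays disjoint from the first. Each of the two chains is then heavy, with $2\eta$ in place of $\eta$. We may therefore study one heavy chain.

• *Nonlinear bundles occur in pairs.* Let $\Theta_a$ be nonlinear. We claim that, for every cut, one of $O,O'$ meets each path of $\Theta_a$ in at most $5\eta$ edges.

Suppose first that $\Delta>\eta$ and $\Delta'>\eta$, and take distinct paths $P,Q$ of $\Theta_a$. Since $\Delta\le|Q\setminus O|+o(k)$, the path $Q$ is not contained in $O\cup P$. Adding $P$ and then $Q$ gives
$$\Delta\le k-|P\cap O|-|Q\cap O|+o(k).$$
The same holds for $O'$. Since $O\cup O'$ contains all but $O(1)$ edges of $P$ and $Q$, we get $\Delta+\Delta'\le o(k)$, contradicting (12). So one of $\Delta,\Delta'$ is at most $\eta$, and the other is at least $k-4\eta$. The claim now follows from (8) and (9).

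By (12), the union of all the other bundles contains $\Theta_a$. Let $b$ be the first index after $a$, in cyclic order, such that $\Theta_{a+1}\cup\dots\cup\Theta_b$ meets some path of $\Theta_a$ in more than $5\eta$ edges. Put
$$U'=\{i_{a+1}\}\cup\Theta_{a+1}\cup\dots\cup\Theta_{b-1},\qquad U=\{i_a\}\cup\Theta_{b+1}\cup\dots\cup\Theta_{a-1}.$$
By the choice of $b$ and (12), $U'$ meets each path of $\Theta_a$ in a final segment of at most $5\eta$ edges. By the claim, applied to the cut at $i_{b+1}$, $U$ meets each in an initial segment of at most $5\eta$ edges.

Thus $\Theta_b$ contains all but $11\eta$ edges of each path of $\Theta_a$. In particular $r_b\ge r_a$. Every other bundle shares at most $5T\eta$ edges with $\Theta_a$. Applying the same statements to $b$, we see that $a\mapsto b$ is a pairing $\pi$ of the nonlinear bundles, and that $r_a=r_b$.

• *Cutting the pairs leaves a forest.* Build $\Gamma$ in the order $1,\dots,\ell$. A bundle with one path creates no cycle, by (12). Consider a pair $a<b$. The bundle $\Theta_a$ consists of two trees joined by its $r_a$ middle edges, and it meets the earlier bundles in a subtree. So it raises the cycle rank by $r_a-1$. The bundle $\Theta_b$ adds at most $11T\eta$ edges, while (12) gives $\Delta\ge-4\eta$ for it. So it creates no cycle. Consequently,
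$$\kappa=\sum_{\text{pairs }a<b}(r_a-1).$$

For each pair $a<b$, mark the middle edges of $\Theta_a$. They lie in no bundle other than $\Theta_a$ and $\Theta_b$. The cycle spaces of these bundles $\Theta_a$ are therefore independent, and by the formula for $\kappa$ they span the cycle space of $\Gamma$. Deleting the marked edges thus leaves a forest, with $|\pi|+1$ components.

The $|\pi|$ pairs connect these components, so they join them in the pattern of a tree. The chain is a closed walk on this tree, and it crosses the link of a pair only at $a$ and at $b$. Hence $\pi$ is noncrossing, and the components correspond to its faces.

Each path of $\Theta_b$ uses an odd number of the marked edges of its pair. Between two of them it must follow the forest for $k-o(k)$ steps, so it uses exactly one. That edge determines the path. The marked edges therefore give a bijection between the paths of $\Theta_a$ and those of $\Theta_b$.

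We also need to know that paired bundles have nearby endpoints. The graph $U$ is connected, contains $i_a$ and $i_{b+1}$, and is closed under the pairing. A walk in $U$ that leaves their component through a marked edge comes back through a marked edge of the same pair. This excursion can be replaced by a walk in one of the two trees of that pair's first bundle. Hence the forest path from $i_a$ to $i_{b+1}$ lies in $U$. It shares at most $5\eta$ edges with each path of $\Theta_a$. The same holds for the forest path from $i_{a+1}$ to $i_b$.

Call the lengths of these two forest paths $u$ and $v$. A path of $\Theta_b$ has length at least $k+u+v-20\eta-o(k)$, so $u+v\le21\eta$.

• *Summation over embeddings.* We now describe a class of shapes with embeddings. Fix a noncrossing pairing $\pi$, and take one copy of $\mathbb T$ for each face. Place the indices $i_a$ of each face in its copy, the first of them at $o$. The endpoints of a bundle of type $(s)$ must be at distance $k+s$, and we join them by the geodesic. For each pair $a<b$, require
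$$u=\operatorname{dist}(i_a,i_{b+1})\le50\eta,\qquad v=\operatorname{dist}(i_{a+1},i_b)\le50\eta .$$
Choose tips for the paths of $\Theta_a$, and a bijection assigning these tips to the paths of $\Theta_b$. Require that the resulting geodesics satisfy the length and bundle conditions. Call the choice *proper* if no tip lies on a geodesic other than the two that it terminates by construction.

On joining corresponding pendant edges, a proper choice gives a shape together with an embedding. The shape determines $\pi$: the first nonlinear bundle is paired with the only other bundle containing its middle edges, and so on. Every embedding of such a shape arises exactly once. By the preceding steps, this class contains all heavy shapes, even with $2\eta$ in place of $\eta$.

Shapes in this class have no single edge. Indeed, keep one marked edge in each pair, with the two paths through it. With the one-path bundles, these form a closed walk on a tree, which uses each of its edges at least twice. Every path belongs to such a walk. So Lemma A.2(b) applies.

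Let $\ell_1$ be the number of letters $L$. The factor $n^{|\pi|+1}$ in that lemma, divided by $n^{1+\ell/2}$, equals $n^{-\ell_1/2}$. By (1) and the bound on $S_j$, the number of placements of the indices, multiplied by this factor, is at most $k^{O(1)}q^{25\ell\eta}$. For each placement, the improper choices of tips have mass $O(kq^{-k/3})$. For small $\varepsilon$, we may thus drop properness at a cost $O(n^{-c})$.

The choices for different pairs are now independent. By (10), summing over tips integrates against the intensity of $\Pi$ seen from $(i_a,i_{a+1})$. The lengths of the paths of $\Theta_b$ are $k$ plus the labels seen from $(i_{b+1},i_b)$. The sum over bijections is the diagram formula for two multiple integrals. After summing over bundle types with the coefficients of $R$, each pair therefore contributes $K_T(u,v)$, computed with parameter $\lambda_n$.

We sum over the placements using (1). Each letter $L$ gives $\Lambda_n$, and each pair gives
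$$\sum_{u,v\le50\eta}K_T(u,v)S_u(\theta_{\mathsf f})S_v(\theta_{\mathsf f'}).$$
By (5), this tends uniformly to $\sigma_T(\theta_{\mathsf f},\theta_{\mathsf f'})$. Since $\Lambda_n$ is bounded, we obtain the stated formula for the mean, up to $o(1)$.

For $w=2$, every heavy shape is a disjoint union of two shapes of the class just described. The main term in Lemma A.2(b) is multiplicative over disjoint unions. So the second moment equals the square of the mean up to $o(1)$, which proves convergence in $L^2$. $\square$
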